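\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Intersecting families of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n$ points in general position in $\R^d$ span at most
$\binom{\lfloor (n+d)/2\rfloor}{d+1}+\binom{\lceil (n+d)/2\rceil}{d+1}$
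simplices with pairwise intersecting interiors. This is best possible, and it solves in a stronger form a problem of Frankl, Holmsen and Kupavskii. We also find the exact bound for convex hulls of $k$ points for every $k>d$, and the asymptotic bound when the hulls are allowed to meet on the boundary. The main steps are carried out on a circle and then summed over all the circles defined by the point set.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let us begin with an exercise. Mark $n$ points on a line and draw segments with marked endpoints so that any two of them overlap. How many segments can there be? The answer is $\lfloor n^2/4\rfloor$, because all the segments must share an inner point.

In higher dimensions this reason is no longer available: three triangles can overlap in pairs without having a common point. We shall see that nevertheless, in every dimension, the maximum is attained by a family with a common point. This is a geometric counterpart of the Erd\H os--Ko--Rado Theorem \cite{EKR}.

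A finite subset of $\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. Throughout the paper $n\ge k>d\ge1$, and $P=\{p_1,\dots,p_n\}\subset\R^d$ is in general position. We identify $P$ with $[n]=\{1,\dots,n\}$, write $\binom{[n]}k$ for the collection of its $k$-subsets, and put
$$
m=n-d-1.
$$

\begin{definition}
A family $\F\subset\binom{[n]}k$ is \emph{intersecting} if the convex hulls of any two members have a common interior point. It is a \emph{star} if some point of $\R^d$ is interior to the convex hulls of all members.
\end{definition}

For stars the answer is known. By Gale duality it is equivalent to McMullen's Upper Bound Theorem for polytopes.

\begin{theorem}[\cite{Mc}, cf.\ \cite{WW}, \cite{Wel}]
\label{th:star}
If $\F\subset\binom{[n]}{d+1}$ is a star then
\begin{equation}
\label{eq:main}
|\F|\le\binom{\lfloor (n+d)/2\rfloor}{d+1}+\binom{\lceil (n+d)/2\rceil}{d+1}.
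\end{equation}
\end{theorem}

For fixed $d$ the right-hand side is $(2^{-d}+o(1))\binom n{d+1}$.

Frankl, Holmsen and Kupavskii \cite{FHK} started the study of intersecting families with the case of triangles spanned by points in convex position. F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{FMOV} proved \eqref{eq:main} for intersecting families of triangles on arbitrary planar point sets.

By Helly's Theorem a family is a star as soon as any $d+1$ of its members (not necessarily distinct) have a common interior point. The following problem asks what happens one step below.

\begin{problem}[{\cite[Problem 4]{FHK}}]
\label{prob}
Let $d\ge2$. Does \eqref{eq:main} extend to families of simplices in which any $d$ members have a common interior point?
\end{problem}

We know of no earlier solution for any $d\ge3$. The answer is affirmative, and it is enough to assume that any \emph{two} members have a common interior point.

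\begin{theorem}
\label{th:simplex}
Every intersecting family $\F\subset\binom{[n]}{d+1}$ satisfies \eqref{eq:main}.
\end{theorem}

To treat all values of $k$ define
\begin{equation}
\label{eq:U}
h_j=\binom{d+\min\{j,m-j\}}{d},\qquad
U(n,k,d)=\sum_{j=0}^{n-k}\binom{m-j}{k-d-1}h_j .
\end{equation}
Note that $U(n,d+1,d)=h_0+\dots+h_m$ is the right-hand side of \eqref{eq:main}.

\begin{theorem}
\label{th:general}
Every intersecting family $\F\subset\binom{[n]}k$ satisfies
\begin{equation}
\label{eq:general}
|\F|\le U(n,k,d).
\end{equation}
\end{theorem}

A classical construction shows that both theorems are best possible for all values of the parameters.

\begin{example}
\label{ex}
Let $p_i=(-1)^ic_i\,(1,i,\dots,i^{d-1})$, with the $c_i>0$ chosen so that $P$ is in general position. Let $\mathcal S$ be the star of all $k$-sets whose convex hull has the origin in its interior. Any $d$ of the vectors $p_i$ are linearly independent, and $d+1$ of them surround the origin if and only if their indices alternate in parity. Thus $F\in\mathcal S$ if and only if the elements of $F$, read in increasing order, change parity at least $d$ times.

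For $m\le1$ one checks directly that $|\mathcal S|=U(n,k,d)$. For $m\ge2$ the $p_i$ are, up to positive factors, the Gale transform of the cyclic $m$-polytope with $n$ vertices. Hence the members of $\mathcal S$ are the complements of its faces with $n-k$ vertices. The $h$-vector of this polytope is $(h_0,\dots,h_m)$, so the number of these faces is $U(n,k,d)$ (cf.\ \cite[Lectures 6 and 8]{Z}).
\end{example}

Let us explain where the circle comes in. Katona \cite{Kat} proved the Erd\H os--Ko--Rado Theorem by solving the problem for the arcs of one cyclic order and then averaging over all cyclic orders. Frankl \cite{F} demonstrated on many problems how far these two steps can go, and our proofs have a similar two-step shape. However, an arbitrary permutation of $P$ destroys the intersecting property, and we use only those circles that the point set itself provides. Also, what we sum over the circles is an identity or a congruence rather than an inequality, and some linear algebra is needed to turn the outcome into a bound.

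The circles are defined in Section \ref{sec:2} and Theorem \ref{th:simplex} is proved in Section \ref{sec:3}. Sections \ref{sec:4} and \ref{sec:5} contain an independent proof of Theorem \ref{th:general}. Neither proof relies on Theorem \ref{th:star}. In Section \ref{sec:6} we use Katona's averaging to deal with hulls that may meet on the boundary.

\section{The circle around an axis}
\label{sec:2}

Let $Q$ be a finite set in general position in $\R^e$, $e\ge2$. An $(e-1)$-subset $A$ of $Q$ is called an \emph{axis}. Project $\R^e$ onto a plane along the affine hull of $A$. Then $A$ goes to a single point $O$. By general position the points of $Q\setminus A$ go to points different from $O$, no two of which are collinear with $O$.

\begin{definition}
The \emph{circle of $A$} is the cyclic order in which the points of $Q\setminus A$ are seen from $O$.
\end{definition}

Half-spaces are always understood to be open. A half-space whose boundary contains $A$ meets $Q$ in an arc of this circle (possibly empty, possibly the whole circle). As the half-space turns around $A$ the arc changes by one element at a time, gaining an element at one end or losing one at the other. More precisely, suppose that at some moment the half-space is $H$ and its boundary contains a point $v\in Q\setminus A$. Then $v$ is unique, and the arcs just before and just after this moment are, in some order,
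\begin{equation}
\label{eq:step}
H\cap Q\qquad\text{and}\qquad (H\cap Q)\cup\{v\}.
\end{equation}

The intersecting property will be used only through the next observation. A subset of $[n]$ is a \emph{transversal} of $\F$ if it has a common element with every member of $\F$.

\begin{observation}
\label{obs}
Let $\F\subset\binom{[n]}k$ be intersecting. For a non-zero affine function $\lambda$ on $\R^d$ put $S^+=\{i:\lambda(p_i)>0\}$ and $S^-=\{i:\lambda(p_i)<0\}$. Then at least one of $S^+$ and $S^-$ is a transversal of $\F$.
\end{observation}

\begin{proof}
Otherwise $F\cap S^+=\emptyset$ and $G\cap S^-=\emptyset$ for some $F,G\in\F$, possibly equal. Then $\lambda$ is negative in the interior of the hull of $F$ and positive in the interior of the hull of $G$. Hence these hulls have no common interior point, a contradiction.
\end{proof}

\section{Intersecting families of simplices}
\label{sec:3}

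Choose real numbers $\omega_1,\dots,\omega_n$ so that the lifted points $(p_i,\omega_i)$ are in general position in $\R^{d+1}$. For $E\in\binom{[n]}{d+1}$ let $u_E$ be the affine function on $\R^d$ with $u_E(p_i)=\omega_i$ for all $i\in E$. The remaining $m$ points lie below or above its graph:
$$
E^-=\{i:\omega_i<u_E(p_i)\},\qquad E^+=\{i:\omega_i>u_E(p_i)\}.
$$
Such liftings are a standard tool for stars, cf.\ \cite{Wel}. For $x,y\in\R^n$ and $S\subset[n]$ let us write $x_S=\prod_{i\in S}x_i$ and
$$
T_E(x,y)=x_{E^-}\,y_{E^+}.
$$

Let $\vol(E)$ denote the volume of the simplex spanned by $E$ in $\R^d$. For each $A\in\binom{[n]}d$ fix an affine function $\lambda_A$ such that $|\lambda_A(z)|$ is the volume of the simplex spanned by $A$ and $z$. Put
$$
S_A^+=\{i:\lambda_A(p_i)>0\},\qquad S_A^-=\{i:\lambda_A(p_i)<0\}.
$$
Note that $A$ is an axis of the lifted point set.

\begin{lemma}[Circular Identity]
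\label{lem:circ}
For all $A\in\binom{[n]}d$ and $x,y\in\R^n$,
\begin{equation}
\label{eq:circ}
\sum_{i\notin A}\sgn\lambda_A(p_i)\,(x_i-y_i)\,T_{A\cup\{i\}}(x,y)
=x_{S_A^+}\,y_{S_A^-}-x_{S_A^-}\,y_{S_A^+}.
\end{equation}
\end{lemma}

\begin{proof}
Take an affine function $u$ with $u(p_i)=\omega_i$ for $i\in A$. As $t$ runs from $-\infty$ to $+\infty$, the half-space below the graph of $u+t\lambda_A$ makes half a turn around $A$. The arc $L$ that it cuts out starts as $S_A^-$ and ends as $S_A^+$.

Give $L$ the weight $x_L\,y_{[n]\setminus(A\cup L)}$. The right-hand side of \eqref{eq:circ} is the last weight minus the first. Each $i\notin A$ is passed exactly once, namely when $u+t\lambda_A=u_{A\cup\{i\}}$. If $i\in S_A^+$ then it enters the arc and the weight increases by $(x_i-y_i)T_{A\cup\{i\}}(x,y)$. If $i\in S_A^-$ then it leaves the arc and the weight decreases by the same expression. Adding up these changes gives \eqref{eq:circ}.
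\end{proof}

Now we average over all circles. The circle of $A$ receives the signed weight $\lambda_A(z)$, where $z$ is a fixed point.

\begin{lemma}
\label{lem:average}
Suppose that $x_i-y_i=g(p_i)$ for all $i\in[n]$, where $g$ is an affine function. Then for every $z\in\R^d$,
\begin{equation}
\label{eq:average}
g(z)\sum_{|E|=d+1}\vol(E)\,T_E(x,y)
=\sum_{|A|=d}\lambda_A(z)\bigl(x_{S_A^+}\,y_{S_A^-}-x_{S_A^-}\,y_{S_A^+}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:circ} by $\lambda_A(z)$ and sum over $A$. A given $E$ occurs on the $d+1$ circles with axes $E\setminus\{i\}$, $i\in E$. Since
$\sgn\lambda_{E\setminus\{i\}}(p_i)=\vol(E)/\lambda_{E\setminus\{i\}}(p_i)$,
the total coefficient of $T_E(x,y)$ is
$$
\vol(E)\sum_{i\in E}\frac{\lambda_{E\setminus\{i\}}(z)}{\lambda_{E\setminus\{i\}}(p_i)}\,g(p_i).
$$
The fractions are the barycentric coordinates of $z$ with respect to $E$. As $g$ is affine, the coefficient equals $\vol(E)g(z)$.
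\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simplex}]
For an affine function $u$ on $\R^d$ define $x(u)\in\R^n$ by $x(u)_i=u(p_i)-\omega_i$. The coordinates of $x(u_F)$ vanish exactly on $F$. Consider
$$
B(u,v)=\sum_{|E|=d+1}\vol(E)\,T_E\bigl(x(u),x(v)\bigr).
$$
This is a polynomial of total degree at most $m$ in the $d+1$ coefficients of $u$ and the $d+1$ coefficients of $v$.

Let $F\in\F$. The product $T_E(x(u_F),x(u_F))=\prod_{i\notin E}x(u_F)_i$ is non-zero if and only if $E=F$. Therefore $B(u_F,u_F)\ne0$.

Next let $F,G$ be distinct members of $\F$. Apply \eqref{eq:average} with $x=x(u_F)$, $y=x(u_G)$ and $g=u_F-u_G$. By Observation \ref{obs}, for every $A$ one of $S_A^+$ and $S_A^-$ meets both $F$ and $G$. Thus every product on the right-hand side vanishes. Since $u_F\ne u_G$, we can choose $z$ with $g(z)\neq0$, and $B(u_F,u_G)=0$ follows.

We have shown that the matrix $\bigl(B(u_F,u_G)\bigr)_{F,G\in\F}$ has rank $|\F|$. To bound the rank we use the splitting trick of Croot, Lev and Pach \cite{CLP}. Each monomial of $B$ has degree at most $\lfloor m/2\rfloor$ in $u$ or degree at most $\lceil m/2\rceil-1$ in $v$. Group the monomials of the first kind by their $u$-part and the remaining ones by their $v$-part. Each group is a function of $u$ times a function of $v$, so it contributes a matrix of rank at most one. Consequently
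$$
|\F|\le\binom{\lfloor m/2\rfloor+d+1}{d+1}+\binom{\lceil m/2\rceil+d}{d+1},
$$
which is \eqref{eq:main}.
\end{proof}

\section{Counting ham sandwich cuts on the circle}
\label{sec:4}

For $k>d+1$ we are going to use the circles in a different way, counting modulo~$2$.

Let $Q=C_1\cup\dots\cup C_e$ be a partition of a set in general position in $\R^e$ into $e$ colour classes. A hyperplane is \emph{rainbow} if it contains one point of each colour. The \emph{type} of a set $H\subset\R^e$ is the vector $(|H\cap C_1|,\dots,|H\cap C_e|)$. Part (ii) of the next lemma is the familiar parity form of the Ham Sandwich Theorem (cf.\ \cite{Ma} for background). We include the proof because one argument gives both parts.

\begin{lemma}
\label{lem:parity}
Let $e\ge1$ and let $\alpha=(\alpha_1,\dots,\alpha_e)$ be a vector of non-negative integers.

{\rm(i)} The number of half-spaces of type $\alpha$ with rainbow boundary is even.

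{\rm(ii)} If $|C_t|=2\alpha_t+1$ for all $t$, then the number of rainbow hyperplanes with both sides of type $\alpha$ is odd.
\end{lemma}

\begin{proof}
Both statements are clear for $e=1$. Let $e\ge2$. We use only the axes that consist of one point from each of $C_1,\dots,C_{e-1}$. Call an arc $L$ \emph{good} if
$$
|L\cap C_t|=\alpha_t\ \text{ for all }t<e\qquad\text{and}\qquad|L\cap C_e|>\alpha_e.
$$
Turn a half-space around such an axis $A$. Call the pair $(A,H)$ a \emph{switch} if the boundary of $H$ contains a further point $v\in Q$ and exactly one of the two arcs in \eqref{eq:step} is good. There are two kinds of switches.

\begin{itemize}
\item[(a)] $v\in C_e$. Then the boundary of $H$ is rainbow, and we have a switch if and only if $H$ has type $\alpha$. The axis is determined by $H$.
\item[(b)] $v\in C_t$ with $t<e$. Then the boundary of $H$ contains two points of $C_t$, and either of them can play the role of $v$. Thus $H$ occurs for exactly two axes. For each of them we have a switch if and only if $|H\cap C_t|\in\{\alpha_t-1,\alpha_t\}$ and $H\cap Q$ meets the requirements for all other colours. Hence these switches come in pairs with the same $H$.
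\end{itemize}

During a full turn each circle has an even number of switches. Summing over all axes we see that the number of switches of kind (a) is even. This proves (i).

For (ii) we apply induction on $e$. Choose the vertical direction so that it is parallel to no hyperplane spanned by $Q$. Then the vertical projection of $Q$ is in general position in $\R^{e-1}$. This time make only half a turn, through the half-spaces that lie below their boundary. The two end positions are the two sides of the vertical hyperplane $V_A$ through $A$, and $V_A$ contains no other point of $Q$.

If $V_A$ bisects each of $C_1,\dots,C_{e-1}$, then exactly one end position is good, namely the one containing the majority of $C_e$. Otherwise neither is good. Thus the half-turn around $A$ has an odd number of switches if and only if $V_A$ bisects $C_1,\dots,C_{e-1}$. By the induction hypothesis, applied to the projection of these $e-1$ classes, this happens for an odd number of axes. So the total number of switches is odd.

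The switches of kind (b) still come in pairs. Every rainbow hyperplane has exactly one lower side, so the switches of kind (a) correspond bijectively to the hyperplanes counted in (ii).
\end{proof}

Next we sum Lemma \ref{lem:parity} over all colourings. Let $Q=\{q_1,\dots,q_N\}$ be in general position in $\R^e$, where $N=2j+e$. Call an $e$-set $E\subset[N]$ \emph{halving} if its hyperplane has $j$ points of $Q$ on each side. Denote the two sides by $E^+,E^-\subset[N]$, in either order.

Let $\K$ be a field of rational functions over $\mathbb F_2$ whose indeterminates include $a_{it}$ for $i\in[N]$, $t\in[e]$. In $\K[z_1,\dots,z_e]$ define
\begin{equation}
\label{eq:forms}
\ell_i=a_{i1}z_1+\dots+a_{ie}z_e,\qquad \ell_S=\prod_{i\in S}\ell_i .
\end{equation}

\begin{proposition}
\label{prop:span}
For every halving set $E$ choose one of its two sides and call it $S(E)$. Then the products $\ell_{S(E)}$ span the space of homogeneous polynomials of degree $j$.
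\end{proposition}

The idea of using a quadratic form that has no non-trivial zero over such a field is due to Papadakis and Petrotou \cite{PP}.

\begin{proof}
Let $\varphi$ be a linear functional on this space that vanishes on all the $\ell_{S(E)}$. We have to show that $\varphi=0$. Write $\varphi_\alpha=\varphi(z_1^{\alpha_1}\cdots z_e^{\alpha_e})$. After clearing denominators we may assume that all $\varphi_\alpha$ are polynomials in the indeterminates. By our assumption
\begin{equation}
\label{eq:quad}
\sum_{E\text{ halving}}\det(a_{it})_{i\in E,\,t\in[e]}\;\varphi(\ell_{E^+})\,\varphi(\ell_{E^-})=0.
\end{equation}

Expand the determinants and the products, noting that signs play no role in characteristic $2$. For a colouring $c:[N]\to[e]$ put $a^c=\prod_i a_{i,c(i)}$, and let $\tau_c(S)$ be the type of $S$ under $c$. The left-hand side of \eqref{eq:quad} becomes
$$
\sum_c a^c\sum_E\varphi_{\tau_c(E^+)}\,\varphi_{\tau_c(E^-)},
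$$
where the inner sum is over the halving sets that are rainbow under $c$.

Fix $c$, with colour classes $C_1,\dots,C_e$. The types $\alpha,\beta$ of the two sides of a rainbow set satisfy $\alpha_t+\beta_t=|C_t|-1$, so each determines the other. The set is halving precisely if $\sum_t\alpha_t=j$. If $\alpha\ne\beta$, then by Lemma \ref{lem:parity}(i) the term $\varphi_\alpha\varphi_\beta$ occurs an even number of times. The case $\alpha=\beta$ arises only if all classes are odd, say $|C_t|=2\alpha_t(c)+1$. Then by Lemma \ref{lem:parity}(ii) the term $\varphi_{\alpha(c)}^2$ occurs an odd number of times. Therefore \eqref{eq:quad} reads
\begin{equation}
\label{eq:squares}
\sum_c a^c\,\varphi_{\alpha(c)}^2=0,
\end{equation}
the sum being over the colourings with all classes odd.

In the square of a polynomial over $\mathbb F_2$ all exponents are even. The $a^c$ are distinct squarefree monomials, so different summands of \eqref{eq:squares} have no monomial in common. Hence every $\varphi_{\alpha(c)}$ is zero. As $N=2j+e$, every $\alpha$ with $\sum_t\alpha_t=j$ is of the form $\alpha(c)$. Thus $\varphi=0$.
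\end{proof}

\section{Intersecting families of polytopes}
\label{sec:5}

In this section $\F\subset\binom{[n]}k$ is intersecting and $e=d+1$. Let $\K$ be the field of rational functions over $\mathbb F_2$ in the indeterminates $a_{it}$, where $1\le i\le n+m$ and $0\le t\le k$. Define $\ell_i$ and $\ell_S$ by \eqref{eq:forms}.

Let $R=\K[z_1,\dots,z_e]$ and let $I$ be the ideal of $R$ generated by the products $\ell_S$, where $S\subset[n]$ is a transversal of $\F$. We write $R_j$ and $I_j$ for the homogeneous parts of degree $j$. Rings like $R/I$ go back to Stanley's proof of the Upper Bound Theorem for spheres \cite{S}.

\begin{lemma}
\label{lem:dim}
For $0\le j\le m$ we have $\dim R_j/I_j\le h_j$.
\end{lemma}

\begin{proof}
Since $\dim R_j=\binom{d+j}d$, we may assume $j>m/2$. Put
$$
r=2j-m,\qquad N=n+r=2j+e,\qquad Y=\{n+1,\dots,N\}.
$$
Call a subset of $[N]$ \emph{large} if it contains $Y$ or a transversal of $\F$.

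Place $N$ points in $\R^e=\R^d\times\R$ as follows: $q_i=(p_i,0)$ for $i\in[n]$ and $q_i=(\mathbf 0,1)$ for all $i\in Y$. We claim that for every non-zero affine function $g$ on $\R^e$,
\begin{equation}
\label{eq:large}
\{i:g(q_i)>0\}\quad\text{or}\quad\{i:g(q_i)<0\}\quad\text{is large.}
\end{equation}
If $g(\mathbf 0,1)\neq0$ then one of the two sets contains $Y$. Otherwise $g$ is not identically zero on $\R^d\times\{0\}$, and Observation \ref{obs} applies.

Condition \eqref{eq:large} is open in $(g,q_1,\dots,q_N)$, and it is enough to let $g$ range over the unit sphere of the space of affine functions. By compactness it remains true, for all $g$ simultaneously, after a sufficiently small perturbation of the points. Let us perturb them into general position.

Now every halving set has a large side $S$. If $S$ contains a transversal then $\ell_S\in I_j$. If $S$ contains $Y$ then $\ell_S\in\ell_YR_{j-r}$. Proposition \ref{prop:span} yields $R_j=I_j+\ell_YR_{j-r}$. Since $j-r=m-j$, we obtain
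\[
\dim R_j/I_j\le\dim R_{m-j}=h_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Introduce further variables $z_{e+1},\dots,z_k$ and for $i\in[n]$ set
$$
L_i=a_{i0}+\ell_i+\sum_{e<t\le k}a_{it}z_t,\qquad L_S=\prod_{i\in S}L_i .
$$
For $F\in\F$ let $\xi_F\in\K^k$ be the unique common zero of the $L_i$ with $i\in F$. For $i\notin F$ we have $L_i(\xi_F)\ne0$, because $\xi_F$ does not involve $a_{i0}$. Put $\Xi=\{\xi_F:F\in\F\}$. Two facts are immediate.

First, $L_{[n]\setminus F}$ is non-zero at $\xi_F$ and zero at $\xi_G$ for $G\neq F$. Thus $|\Xi|=|\F|$, and every function $\Xi\to\K$ is given by a polynomial of degree at most $n-k$. Second, if $S$ is a transversal then $L_S$ vanishes on $\Xi$.

For each $j$ choose a subspace $W_j$ with $R_j=W_j\oplus I_j$. Let $W$ be the span of all products $wM$, where $w\in W_j$ for some $j$, $M$ is a monomial in $z_{e+1},\dots,z_k$, and $j+\deg M\le n-k$. We claim that every polynomial of degree at most $n-k$ agrees on $\Xi$ with an element of $W$.

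It is enough to consider $fM$ with $f\in R_j$ and $j+\deg M\le n-k$. We use induction on $j$. Write
$$
f=w+\sum_Sf_S\,\ell_S,
$$
where $w\in W_j$, the sets $S$ are transversals and $f_S\in R_{j-|S|}$. On $\Xi$ the polynomial $fM$ agrees with
$$
wM+\sum_Sf_S\,(\ell_S-L_S)\,M .
$$
Every term of the last sum has total degree at most $n-k$ and degree less than $j$ in $z_1,\dots,z_e$. (For $j=0$ the sum is zero.) The claim follows.

There are $\binom{m-j}{k-d-1}$ monomials of degree at most $n-k-j$ in $k-d-1$ variables. Using Lemma \ref{lem:dim} we conclude that
\[
|\F|\le\dim W\le\sum_{j=0}^{n-k}\binom{m-j}{k-d-1}\dim W_j\le U(n,k,d).\qedhere
\]
\end{proof}

\section{Weakly intersecting families}
\label{sec:6}

\begin{definition}
A family $\F\subset\binom{[n]}k$ is \emph{weakly intersecting} if no two members have disjoint convex hulls.
\end{definition}

This variant was proposed for triangles in \cite[Problem 2]{FHK}, and triangles in convex position were treated in \cite{FMOV}. Let us show that for fixed $k$ and $d$ the weaker condition does not affect the main term. Put
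$$
w(k,d)=2^{1-k}\sum_{i=d}^{k-1}\binom{k-1}i .
$$
The parities of the elements of a random $k$-subset of $[n]$ are asymptotically independent and uniform. Therefore Example \ref{ex} gives
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}U(n,k,d)\Big/\binom nk=w(k,d).
\end{equation}

\begin{theorem}
\label{th:weak}
Let $\varepsilon>0$ and $n>n_0(k,d,\varepsilon)$. If $\F\subset\binom{[n]}k$ is weakly intersecting then
\begin{equation}
\label{eq:weak}
|\F|<\bigl(w(k,d)+\varepsilon\bigr)\binom nk .
\end{equation}
\end{theorem}

We need the following theorem of Erd\H os \cite{E}. Given $N$ and $\gamma>0$, for all sufficiently large $n$ every subset of $[n]^N$ of size at least $\gamma n^N$ contains a product $X_1\times\dots\times X_N$ of $3$-element sets.

\begin{proof}
Suppose that \eqref{eq:weak} fails. By \eqref{eq:limit} we can fix $N\ge k$ with $U(N,k,d)\le(w(k,d)+\varepsilon/2)\binom Nk$. Apply Katona's averaging (cf.\ \cite[Lemma 1.1]{F}) with a random copy of $\binom{[N]}k$. That is, for a uniformly random $N$-subset $X$ of $[n]$ the ratio $|\F\cap\binom Xk|\big/\binom Nk$ has mean $|\F|\big/\binom nk\ge w(k,d)+\varepsilon$. The ratio is at most $1$, so it exceeds $w(k,d)+\varepsilon/2$ with probability at least $\varepsilon/2$.

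By Theorem \ref{th:general} every such $X$ contains two members of $\F$ whose hulls have disjoint interiors. Some hyperplane separates them weakly. Moving it without crossing any point of $X$, we may assume that it contains $d$ points of $X$.

For a tuple $v=(v_1,\dots,v_N)$ of distinct points of $P$ and a set $A=\{a_1<\dots<a_d\}\subset[N]$, let $\Delta_{v,A}(z)$ be the signed volume of the simplex $v_{a_1},\dots,v_{a_d},z$. Say that $v$ has \emph{pattern} $(A,J,J')$ if $\{v_i:i\in J\}$ and $\{v_i:i\in J'\}$ belong to $\F$ and
$$
\Delta_{v,A}(v_i)>0\ \text{ for }i\in J\setminus A,\qquad
\Delta_{v,A}(v_i)<0\ \text{ for }i\in J'\setminus A.
$$
We have seen that at least an $\varepsilon/2$ fraction of these tuples have a pattern, and there are at most $8^N$ patterns. By the theorem of Erd\H os there are $3$-sets $X_1,\dots,X_N$ such that all tuples in their product have one and the same pattern $(A,J,J')$. These sets are pairwise disjoint, since the tuples have distinct entries.

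By Lemma \ref{lem:parity}(ii) some hyperplane passes through one point of each $X_a$, $a\in A$, and has the other two points of each $X_a$ on opposite sides. Orient it by these $d$ points. By the definition of a pattern, $X_i$ lies entirely on the positive side for $i\in J\setminus A$ and on the negative side for $i\in J'\setminus A$. So we can pick a point on the positive side from each $X_i$, $i\in J$, and a point on the negative side from each $X_i$, $i\in J'$. This produces two members of $\F$ with disjoint hulls, a contradiction.
\end{proof}

One more averaging gives a statement about measures. For stars and absolutely continuous measures it is the continuous Upper Bound Theorem of Wagner and Welzl \cite{WW}.

\begin{corollary}
Let $\mu$ be a Borel probability measure on $\R^d$ that vanishes on hyperplanes. Let $\mathcal M\subset(\R^d)^k$ be a Borel set of $k$-tuples, invariant under permuting the $k$ points, no two of which have disjoint convex hulls. Then $\mu^k(\mathcal M)\le w(k,d)$.
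\end{corollary}

\begin{proof}
Draw $n$ points independently according to $\mu$. Almost surely they are in general position. The $k$-subsets that belong to $\mathcal M$ form a weakly intersecting family of expected size $\mu^k(\mathcal M)\binom nk$. Apply \eqref{eq:weak} and let $n\to\infty$.
\end{proof}

By Wendel's formula \cite{Wen}, equality holds if $\mu$ is symmetric about the origin and $\mathcal M$ consists of the tuples whose hull contains the origin.

\section{Concluding remarks}
\label{sec:7}

Let us mention a connection that was not needed in the proofs. Under Gale duality an intersecting family corresponds to a simplicial fan in $\R^m$ with at most $n$ rays, which need be neither complete nor polytopal. In this language Theorem \ref{th:general} bounds the face numbers of such a fan by those of the cyclic polytope. For complete fans this follows from Stanley's theorem \cite{S}, and for subcomplexes of polytopes it is due to Kalai \cite{Kal}. Kalai's argument, combined with the Lefschetz theorem for spheres (\cite{A}, \cite{PP}), offers another and much heavier route to \eqref{eq:general}. We have not seen this link to Problem \ref{prob} pointed out before. The circles allow us to avoid both the completion to a sphere and the Lefschetz theorem.

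For weakly intersecting families our result is only asymptotic. An exact answer for all $n$, $k$ and $d$, with $k\le d$ allowed as well, would be of particular interest. Indeed, for $d\ge2k-1$ two $k$-sets have disjoint hulls if and only if they are disjoint. Such an answer would therefore contain the Erd\H os--Ko--Rado Theorem itself.

\end{document}
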